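\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ab}{\mathfrak{c}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\epf}{\quad$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Generic symplectic leaves in preduals of $W^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symplectic leaves of the holomorphic Banach Lie-Poisson space predual
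to a $W^*$-algebra are studied. It is shown that their union is always
dense. When the predual is separable, the generic coadjoint orbit is a
symplectic leaf if and only if the type I part of the algebra is
subhomogeneous. In particular, this holds in types II and III, where the
generic isotropy algebra is shown to be the center. The main tool is an
approximate diagonalization theorem for normal functionals on an arbitrary
$W^*$-algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how much of the predual $\m_*$ of a $W^*$-algebra $\m$ is
covered by symplectic leaves. For a matrix algebra the answer is classical:
every conjugacy class is a leaf, and the generic one consists of
diagonalizable matrices. We determine what remains of the generic picture
in infinite dimensions.

Odzijewicz and Ratiu [2003] introduced Banach Lie-Poisson spaces, with
$\m_*$ as their principal example. They proved that a coadjoint orbit is a
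weak symplectic leaf, provided that its isotropy group is a split Lie
subgroup. For $W^*$-algebras they verified this hypothesis when the isotropy
algebra is the commutant of a partition of the unit. Belti\c{t}\u{a} and
Ratiu [2005] verified it for all self-adjoint functionals, and so obtained
the leaves of the self-adjoint part of $\m_*$. The integrability results of
Pelletier [2012] for Banach Poisson manifolds also assume a complemented
kernel. The orbits of self-adjoint functionals lie in the real hyperplane
$\Imag\rho(1)=0$. At a general point $\rho\in\m_*$ the isotropy algebra is
not self-adjoint, and modular theory provides no complement for it.

We show that the splitting hypothesis holds on a dense set in every case,
and we decide exactly when it holds generically, that is, on a dense
$G_\delta$ set. The main result, Theorem \ref{main}, says the following.

\begin{itemize}
\item \textit{For every $W^*$-algebra $\m$, the coadjoint orbits that are
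symplectic leaves have dense union in $\m_*$.}
\item \textit{If $\m_*$ is separable and $\m$ has no type {\rm I} summand,
then the isotropy algebra of the generic point is the center of $\m$. The
generic orbit is then a symplectic leaf, isomorphic to the group of
invertible elements modulo its center.}
\item \textit{If $\m_*$ is separable and the type {\rm I} part of $\m$ is
subhomogeneous, then the generic orbit is a symplectic leaf. For every other
algebra with separable predual, the generic orbit contains no integral
manifold of the characteristic distribution.}
\end{itemize}

The closest precedent for the second statement is the theorem of Marrakchi
and Vaes [2024], according to which the generic faithful normal state on a
type III$_1$ factor with separable predual has trivial centralizer. For
states this is impossible in type II. Our statement concerns functionals
that are not self-adjoint, and it holds in all the types II and III, for
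factors and non-factors alike.

The paper is organized in the following way. In \S\ref{orbits} we fix the
notation, recall the theorem of Odzijewicz and Ratiu, and define semisimple
functionals, which play the role of diagonalizable matrices.

In \S\ref{density} it is proved that semisimple functionals are dense. In a
II$_1$ factor one can triangularize an operator by the invariant subspaces
of Haagerup and Schultz [2009], whose construction depends on the trace. We
obtain an approximate substitute, valid in every type, from the minimax
theorem.

Algebras without type I summand are treated in \S\ref{continuous}, by
perturbing a semisimple functional on a small projection in general
position. Algebras of type I are the subject of \S\ref{discrete}, where we
find a second order obstruction to the existence of leaves. The results are
assembled in \S\ref{generic}.

\section{Coadjoint orbits in the predual}
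\label{orbits}

Throughout, $\m$ is a $W^*$-algebra, $\z$ is its center, and $G$ is the
connected complex Banach Lie group of its invertible elements. For standard
facts on $W^*$-algebras we refer to Sakai [1971]. The predual is a bimodule
with an involution:
\[
(a\rho b)(x):=\rho(bxa),\qquad \rho^*(x):=\overline{\rho(x^*)},\qquad
\Imag\rho:=\frac{\rho-\rho^*}{2i}.
\]
For a projection $p$ we identify $(p\m p)_*$ with $p\m_*p$. One has
\begin{equation}
\label{pinching}
\|p\rho p\|+\|(1-p)\rho(1-p)\|\le\|\rho\|.
\end{equation}
The polar decomposition and the Cauchy-Schwarz inequality give
\begin{equation}
\label{small}
\max\{\|p\rho\|^2,\|\rho p\|^2\}\le\|\rho\|\,(|\rho|+|\rho^*|)(p).
\end{equation}

The coadjoint orbit of $\rho$ is $\mathcal O_\rho:=\{g\rho g^{-1}\mid g\in
G\}$. The characteristic subspace and the isotropy algebra at $\rho$ are
\[
S_\rho:=\{[x,\rho]\mid x\in\m\},\qquad
\m_\rho:=\{x\in\m\mid x\rho=\rho x\}.
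\]
The algebra $\m_\rho$ contains $\z$ and is the annihilator of $S_\rho$.
Hence, for $\psi\in\m_*$,
\begin{equation}
\label{h}
h_\psi(\rho):=\inf_{x\in\m}\|\psi-[x,\rho]\|=\|\psi|_{\m_\rho}\|.
\end{equation}

\begin{definition}
A point $\rho\in\m_*$ is called {\bfi split\/} if $\m_\rho$ has a closed
complement in $\m$. An {\bfi integral manifold\/} is a nonempty complex
Banach manifold $\mathcal L$ with a holomorphic injection
$\iota:\mathcal L\to\m_*$ such that each tangent map $T_u\iota$ is injective
and has range $S_{\iota(u)}$.
\end{definition}

Every symplectic leaf of the holomorphic Banach Lie-Poisson space $\m_*$ is,
by definition, an integral manifold. The isotropy group
$G_\rho=G\cap\m_\rho$ is open in $\m_\rho$, so it is a split Lie subgroup
exactly when $\rho$ is split. Theorems 7.3 and 7.4 of Odzijewicz and Ratiu
[2003] therefore take the following form.

\begin{theorem}[Odzijewicz and Ratiu]
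\label{OR}
If $\rho$ is split, then $\mathcal O_\rho\cong G/G_\rho$ is a homogeneous
complex Banach manifold. It is a symplectic leaf of $\m_*$, with the
invariant weak symplectic form
$\omega(\sigma)([x,\sigma],[y,\sigma])=\sigma([x,y])$.
\end{theorem}

\begin{definition}
A functional is called {\bfi diagonal\/} if it has the form
$\sum_{j=1}^k\lambda_j\varphi_j$, where the $\varphi_j\in\m_*$ are positive
with mutually orthogonal supports and the $\lambda_j$ are distinct complex
numbers of modulus one. It has {\bfi full support\/} if these supports add
up to $1$. A functional is called {\bfi semisimple\/} if its coadjoint orbit
contains a diagonal one.
\end{definition}

Self-adjoint functionals are diagonal, by the Jordan decomposition. If $\m$
is $\sigma$-finite, every diagonal functional is a limit of diagonal
functionals with full support. The next statement is a slight extension of
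the result of Belti\c{t}\u{a} and Ratiu [2005].

\begin{proposition}
\label{diagonal}
Let $\rho=\sum_{j=1}^k\lambda_j\varphi_j$ be diagonal, let $p_j$ be the
support of $\varphi_j$, and put $p_0:=1-\sum_{j\ge1}p_j$. Then
\[
\m_\rho=p_0\m p_0\oplus\bigoplus_{j=1}^k(p_j\m p_j)_{\varphi_j}.
\]
Every semisimple functional is split.
\end{proposition}

\pf Put $\varphi_0:=0$ and $\lambda_0:=0$. All the $p_j$ lie in $\m_\rho$.
If $a\in\m_\rho$, then $x:=p_jap_l$ lies in $\m_\rho$, and so
\[
\lambda_j\varphi_j(xx^*)=\rho(xx^*)=\rho(x^*x)=\lambda_l\varphi_l(x^*x).
\]
For $j\ne l$ both sides must vanish, whence $x=0$. This gives the formula.
The centralizer of a faithful normal positive functional is a
$W^*$-subalgebra and is the range of a conditional expectation (Takesaki
[1972]). Thus $\rho$ is split, and so are its conjugates. \epf

\section{Density of semisimple functionals}
\label{density}

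Denote by $d(\rho)$ the distance from $\rho$ to the set of semisimple
functionals. In this section we prove that $d$ vanishes identically. In the
three lemmas below, $\m$ is assumed to be $\sigma$-finite.

\begin{lemma}
\label{extension}
Let $p$ be a projection, $\rho_1:=p\rho p$, and $\rho_2:=(1-p)\rho(1-p)$.
Then
\[
d(\rho)\le d(\rho_1)+d(\rho_2)+\|p\rho(1-p)\|,
\]
where $d(\rho_1)$ and $d(\rho_2)$ are computed in the preduals of the two
corners.
\end{lemma}

\pf It suffices to show that $d(\rho)=0$ when $p\rho(1-p)=0$ and $\rho_1$,
$\rho_2$ are semisimple in their corners. The zero set of $d$ is closed and
$G$-invariant. After a block diagonal conjugation and a small perturbation,
we may therefore assume that $\rho_1$ and $\rho_2$ are diagonal, have full
support in their corners, and have no coefficient $\lambda_j$ in common.

Put $\sigma:=\rho_1+\rho_2$. By Proposition \ref{diagonal}, $\m_\sigma$
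commutes with $p$, so it is annihilated by $(1-p)\rho p$. By \eqref{h},
$(1-p)\rho p=\lim\,[x_n,\sigma]$ for some $x_n\in\m$. Since $p$ commutes
with $\sigma$, we may take $x_n\in(1-p)\m p$. Then
\[
(1+x_n)\sigma(1+x_n)^{-1}=\sigma+[x_n,\sigma]\longrightarrow\rho.
\quad\blacksquare
\]

The next lemma is the central step. It produces a positive element $b$ that
symmetrizes $\rho$, up to terms carried by the two ends of the spectral
interval of $b$.

\begin{lemma}
\label{minimax}
Let $\rho\in\m_*$, $C>1$, and $\varepsilon>0$. There are $b\in\m$ with
$1\le b\le C$ and $\rho'\in\m_*$ with $\|\rho'-\rho\|\le C\varepsilon$ such
that
\begin{equation}
\label{normal form}
\rho'=\sigma b+i(\chi_+-\chi_-).
\end{equation}
Here $\sigma\in\m_*$ is self-adjoint, and $\chi_+,\chi_-\in\m_*$ are positive
and supported under the spectral projections $1_{\{C\}}(b)$ and
$1_{\{1\}}(b)$ respectively.
\end{lemma}

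\pf Fix a faithful normal state $\varphi$. Let $K:=\{b\in\m\mid1\le b\le
C\}$, and let $\mathcal K\subset\m\times\m$ be the weak$^*$ closed convex
hull of the pairs $(b,b^{-1})$, $b\in K$. It is weak$^*$ compact. For
$(u,v)\in\mathcal K$ we have $u\le C$, $C^{-1}\le v\le1$, and
$\left(\begin{smallmatrix}u&1\\1&v\end{smallmatrix}\right)\ge0$, since these
conditions are convex and weak$^*$ closed. Hence
\[
1\le v^{-1}\le u\le C.
\]
Define on $\mathcal K\times\mathcal K$ the real function
\[
\Phi((u,v),(u',v')):=\Imag\rho(vu'-v'u)+\varepsilon\varphi(u+v-u'-v'),
\]
where the first term is the imaginary part of the number $\rho(vu'-v'u)$.
This function is affine and weak$^*$ continuous in each pair separately, and
it vanishes on the diagonal. By the minimax theorem (Sion [1958]),
\[
\min_{k\in\mathcal K}\max_{k'\in\mathcal K}\Phi(k,k')
=\max_{k'\in\mathcal K}\min_{k\in\mathcal K}\Phi(k,k')\le0.
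\]
So there is a pair $(u,v)\in\mathcal K$ with
\begin{equation}
\label{saddle}
\Phi((u,v),(c,c^{-1}))\le0\qquad\text{for all }c\in K.
\end{equation}

We claim that $v=u^{-1}$. Consider the geometric mean of $u$ and $v^{-1}$
(Pusz and Woronowicz [1975]),
\[
b:=v^{-1/2}\,t^{1/2}\,v^{-1/2},\qquad t:=v^{1/2}uv^{1/2}\ge1.
\]
From $1\le t^{1/2}\le t$ we get $v^{-1}\le b\le u$, so $b\in K$. Moreover
$bvb=u$, that is, $vb=b^{-1}u$. For $c=b$, inequality \eqref{saddle} thus
reduces to
\[
\varphi(u-b)+\varphi(v-b^{-1})\le0.
\]
Both $u-b$ and $v-b^{-1}$ are positive, and $\varphi$ is faithful. Therefore
$(u,v)=(b,b^{-1})$.

Now let $x\in K-b$, substitute $c=b+sx$ in \eqref{saddle}, and take the right
derivative at $s=0$. This gives
\[
2\Imag\big(\rho(b^{-1}x)\big)-\varepsilon\varphi(x)
+\varepsilon\varphi(b^{-1}xb^{-1})\le0.
\]
Put $\rho':=\rho-\frac{i\varepsilon}{2}(\varphi b-b^{-1}\varphi)$ and write
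$\rho'b^{-1}=\sigma+i\nu$, with $\sigma$ and $\nu$ self-adjoint. The last
inequality says that $\nu(c)\le\nu(b)$ for all $c\in K$. Let
$\nu=\nu_+-\nu_-$ be the Jordan decomposition and let $e$ be the support of
$\nu_+$. The choice $c=1+(C-1)e$ yields
\[
\nu_+(C-b)+\nu_-(b-1)\le0.
\]
Hence $\nu_+$ is supported under $1_{\{C\}}(b)$ and $\nu_-$ under
$1_{\{1\}}(b)$. So \eqref{normal form} holds with $\chi_+:=C\nu_+$ and
$\chi_-:=\nu_-$. \epf

When $C$ is large, some spectral projection of $b$ is almost invariant. The
idea of finding invariant subobjects in the spectrum of a degenerating
Hermitian metric is familiar from Uhlenbeck and Yau [1986].

\begin{lemma}
\label{cut}
For every $\rho\in\m_*$ and $\delta>0$ there is a projection $p$ such that
\[
\|p\rho(1-p)\|\le\delta\qquad\text{and}\qquad
d(\rho)\le\Imag\rho(p)-\Imag\rho(1-p)+\delta.
\]
\end{lemma}

\pf Let $N\ge2$ be an integer. Apply Lemma \ref{minimax} with $C=N^N$ and
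with $\varepsilon$ so small that $\|\rho'-\rho\|\le1/N$. The projections
$e_k:=1_{(N^{k-1},N^k]}(b)$, $1\le k\le N$, are mutually orthogonal. By
\eqref{small}, one of them satisfies $\|e_k\rho\|\le\|\rho\|\sqrt{2/N}$. For
this $k$ put
\[
p:=1_{(N^{k-1},\infty)}(b),\qquad f:=p-e_k=1_{(N^k,\infty)}(b).
\]
The functional $\chi_+$ is supported under $p$, and $\chi_-$ under $1-p$.
Hence \eqref{normal form} gives
\[
f\rho'(1-p)=f\sigma b(1-p)=(b^{-1}f)\,(\rho')^*\,(b(1-p)).
\]
The right hand side has norm at most $N^{-k}\|\rho'\|N^{k-1}$. Thus
\[
\|p\rho(1-p)\|\le\|\rho\|\sqrt{2/N}+\frac{\|\rho'\|+1}{N}.
\]

The functional $\sigma b=b^{-1/2}(b^{1/2}\sigma b^{1/2})b^{1/2}$ is
conjugate to a self-adjoint one, so it is semisimple. Its values at $p$ and
$1-p$ are real, because $p$ commutes with $b$. Therefore
\[
d(\rho')\le\|\chi_+\|+\|\chi_-\|=\Imag\rho'(p)-\Imag\rho'(1-p).
\]
Replacing $\rho'$ by $\rho$ changes each side by at most $1/N$. It remains
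to take $N$ large. \epf

\begin{theorem}
\label{semisimple dense}
The semisimple functionals are norm dense in the predual of every
$W^*$-algebra.
\end{theorem}

\pf Every $\rho\in\m_*$ lies in the predual of a $\sigma$-finite corner, and
a functional that is semisimple for a corner is semisimple for $\m$. So only
$\sigma$-finite algebras need to be considered. We show by induction on
$k\ge0$ that, for all of them and all $\rho$,
\begin{equation}
\label{induction}
k\,d(\rho)^2+|\rho(1)|^2\le\|\rho\|^2.
\end{equation}

This is clear for $k=0$. Assume it for $k$, and let $0<\delta<d(\rho)$; if
$d(\rho)=0$ there is nothing to prove. Multiplying $\rho$ by a number of
modulus one, we may assume that $\rho(1)$ is real. Take $p$ from Lemma
\ref{cut}. Let $\rho_1$, $\rho_2$ be as in Lemma \ref{extension}, and put
$t_1:=\rho(p)$, $t_2:=\rho(1-p)$. The two lemmas give
\[
d(\rho_1)+d(\rho_2)\ge d(\rho)-\delta
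\]
and
\[
(|t_1|+|t_2|)^2\ge|t_1+\overline{t_2}|^2\ge\rho(1)^2+(d(\rho)-\delta)^2.
\]
By \eqref{pinching}, the induction hypothesis for the two corners, and the
triangle inequality in $\mathbb R^2$,
\begin{align*}
\|\rho\|&\ge\sum_{j=1}^2\big(k\,d(\rho_j)^2+|t_j|^2\big)^{1/2}\\
&\ge\big(k(d(\rho_1)+d(\rho_2))^2+(|t_1|+|t_2|)^2\big)^{1/2}\\
&\ge\big((k+1)(d(\rho)-\delta)^2+\rho(1)^2\big)^{1/2}.
\end{align*}
Letting $\delta\to0$ proves \eqref{induction} for $k+1$. Since $k$ is
arbitrary, $d(\rho)=0$. \epf

\section{Algebras without type I summand}
\label{continuous}

In this section $\m_*$ is separable. We perturb a diagonal functional in two
steps. The first one shrinks its isotropy algebra to an abelian algebra.

\begin{lemma}
\label{abelian}
Let $\rho_0$ be diagonal with full support. There are an abelian
$W^*$-subalgebra $\ab\subset\m$ and a sequence $\sigma_n\to\rho_0$ in $\m_*$
such that $h_\chi(\sigma_n)\to\|\chi|_{\ab}\|$ for every $\chi\in\m_*$.
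\end{lemma}

\pf Write $\rho_0=\sum\lambda_j\varphi_j$, let $p_j$ be the support of
$\varphi_j$, and put $\varphi:=\sum\varphi_j$. Let $\ab$ be a maximal abelian
$*$-subalgebra of the $W^*$-algebra $\n:=\m_{\rho_0}$. It contains the $p_j$,
which are central in $\n$. By separability, $\ab$ is generated by a sequence
of successively finer finite partitions of the unit $\mathcal P_n$, all of
which refine $\{p_j\}$.

For $e\in\mathcal P_n$ the functional $e\varphi=e\varphi e$ is positive and
has support $e$. Choose distinct numbers $\lambda_e$ of modulus one, with
$|\lambda_e-\lambda_j|<1/n$ when $e\le p_j$, and put
$\sigma_n:=\sum_{e\in\mathcal P_n}\lambda_e\,e\varphi$. Then
$\sigma_n\to\rho_0$. By Proposition \ref{diagonal}, $\m_{\sigma_n}$ is the
commutant of $\mathcal P_n$ in $\n$. The unit balls of these algebras are
weak$^*$ compact and decrease to the unit ball of $\ab$. The assertion now
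follows from \eqref{h}. \epf

The second step requires a small projection whose normalization is almost
indistinguishable from the unit when tested against $\ab$. It is found by an
averaging argument of the kind that Gordon and Lewis [1974] applied to ideals
of operators. We denote by $\tau$ the normalized trace of a matrix algebra.

\begin{lemma}
\label{random}
Let $T:M_r(\C)\otimes M_n(\C)\to L^1(X,\mu)$ be a linear map such that
$\|Ts\|\le\tau(|s|)$ for all $s$. Then there is a projection $q$ with
$\tau(q)=1/r$ and $\|T(rq-1)\|\le3r/\sqrt n$.
\end{lemma}

\pf Let $\epsilon_i$, $\epsilon_j'$ be independent random signs. A sum
$Z=\sum\epsilon_i\epsilon_j'a_{ij}$ with complex coefficients satisfies
$\mathbb E|Z|^4\le9(\mathbb E|Z|^2)^2$, by Khintchine's inequality applied
twice. H\"older's inequality then gives
$(\sum|a_{ij}|^2)^{1/2}\le3\,\mathbb E|Z|$.

Fix $k,l\le r$ and put $f_{ij}:=T(e_{kl}\otimes e_{ij})$. The matrix
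$s=e_{kl}\otimes\sum\epsilon_i\epsilon_j'e_{ij}$ has rank one and norm $n$,
so $\tau(|s|)=1/r$. It follows that
\[
\int_X\Big(\sum_{i,j}|f_{ij}|^2\Big)^{1/2}d\mu\le3\,\mathbb E\|Ts\|\le\frac3r.
\]
The entries of a Haar distributed unitary $u\in M_n(\C)$ are orthogonal and
have mean square $1/n$. Hence $\mathbb E\|T(e_{kl}\otimes u)\|\le3/(r\sqrt n)$.

Now take independent Haar unitaries $u_1,\dots,u_r$ and put
\[
q:=\frac1r\sum_{k,l}e_{kl}\otimes u_ku_l^*.
\]
This is a projection of trace $1/r$, and
$rq-1=\sum_{k\ne l}e_{kl}\otimes u_ku_l^*$. For $k\neq l$ the unitary
$u_ku_l^*$ is Haar distributed. So $\mathbb E\|T(rq-1)\|\le3r/\sqrt n$. \epf

We shall use Theorem 11.1 of Haagerup and St\o rmer [1990] in the following
form: \textit{a nonzero $W^*$-algebra with separable predual and without type
{\rm I} summand has a faithful normal state whose centralizer is of type
{\rm II}$_1$}. Such a centralizer contains a unital copy of every matrix
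algebra.

Let $\mathcal N$ be the set of those $\psi\in\m_*$ that satisfy
$\psi=(1-p)\psi p$ for some projection $p$.

\begin{proposition}
\label{perturbation}
Assume that $\m$ has no type {\rm I} summand. Let $\rho_0$ be diagonal,
$\psi\in\mathcal N$, and $\varepsilon>0$. Then there is $\rho\in\m_*$ with
$\|\rho-\rho_0\|<\varepsilon$ and $h_\psi(\rho)<\varepsilon$.
\end{proposition}

\pf We may assume that $\rho_0$ has full support and that $\psi=(1-p)\psi p$
with $p\ne0$. The corner $p\m p$ has no type I summand. Let $\theta$ be a
faithful normal state on it whose centralizer is of type II$_1$, and extend it
to $\m$ by $\theta(x):=\theta(pxp)$. If $s=v|s|$ is the polar decomposition of
an element of that centralizer, then
\begin{equation}
\label{L1}
|\theta(sy)|=|\theta(|s|^{1/2}yv|s|^{1/2})|\le\theta(|s|)\,\|y\|
\qquad\text{for all }y\in\m.
\end{equation}

The functionals $x\mapsto\theta(xw)$, with $w\in(1-p)\m p$, are dense in
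$(1-p)\m_*p$. Indeed, an element $x\in p\m(1-p)$ annihilated by all of them
satisfies $\theta(xx^*)=0$. Since $h_\psi(\rho)$ is a seminorm in $\psi$,
bounded by $\|\psi\|$, we may assume that $\psi(x)=\theta(xw)$ with
$\|w\|\le1$.

Take $\ab$ from Lemma \ref{abelian}; its predual is an $L^1$ space. Let
$r\ge1$ be an integer and put $n:=9r^4$. Embed $M_r(\C)\otimes M_n(\C)$ in the
centralizer of $\theta$, with unit $p$. The restriction of $\theta$ to this
matrix algebra is $\tau$. By \eqref{L1}, Lemma \ref{random} applies to the map
\[
(Ts)(x):=\theta(sxw),\qquad x\in\ab.
\]
We obtain a projection $q_r\le p$ with $\theta(q_r)=1/r$, such that the
functional $\psi_r(x):=r\theta(q_rxw)$ on $\m$ satisfies
\[
\|\psi_r\|\le1,\qquad\|(\psi_r-\psi)|_{\ab}\|\le1/r.
\]
By Lemma \ref{abelian} there is $\rho_r\in\m_*$ with
\[
\|\rho_r-\rho_0\|\le1/r,\qquad h_{\psi_r-\psi}(\rho_r)\le2/r.
\]

Fix $R>\max\{1,1/\varepsilon\}$ and put $g_r:=1+(R-1)q_r$. Since $\theta$ is
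faithful on $p\m p$ and $\theta(q_r)\to0$, the projections $q_r$ tend to $0$
in the weak$^*$ topology. By \eqref{small}, $g_r\chi g_r^{-1}\to\chi$ for
every $\chi\in\m_*$. Since $\|g_r\|\le R$ and $\|g_r^{-1}\|\le1$, it follows
that
\[
\tilde\rho_r:=g_r\rho_rg_r^{-1}\longrightarrow\rho_0.
\]

Let $a\in\m_{\tilde\rho_r}$ with $\|a\|\le1$. Then $x:=g_r^{-1}ag_r$ lies in
$\m_{\rho_r}$ and $\|x\|\le R$. From $q_rg_r^{-1}=q_r/R$ and $g_rw=w$ we get
$\psi_r(x)=\psi_r(a)/R$. Therefore
\begin{align*}
|\psi(a)|&\le|\psi(a)-\psi(x)|+|\psi(x)-\psi_r(x)|+|\psi_r(x)|\\
&\le\|\psi-g_r\psi g_r^{-1}\|+\frac{2R}{r}+\frac1R.
\end{align*}
By \eqref{h}, $\limsup_r h_\psi(\tilde\rho_r)\le1/R<\varepsilon$. So
$\rho=\tilde\rho_r$ has the required properties for large $r$. \epf

\begin{theorem}
\label{center}
Let $\m$ be a $W^*$-algebra with separable predual and without type {\rm I}
summand. Then $\{\rho\in\m_*\mid\m_\rho=\z\}$ is a dense $G_\delta$ subset of
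$\m_*$.
\end{theorem}

\pf An element $x$ is annihilated by $\mathcal N$ if and only if $px(1-p)=0$
for all projections $p$, that is, if and only if $x\in\z$. Let $(\psi_k)$ be
a dense sequence in $\mathcal N$. By \eqref{h}, the set in the statement
equals
\[
\bigcap_{k,l\ge1}\{\rho\in\m_*\mid h_{\psi_k}(\rho)<1/l\}.
\]
Each $h_\psi$ is an infimum of continuous functions, so these sets are open.
By Baire's theorem it remains to prove that they are dense.

The set $\mathcal N$ is $G$-invariant. Indeed, if $\psi=(1-p)\psi p$, then
$\psi':=g^{-1}\psi g$ satisfies $\psi'=(1-P)\psi'P$ for the idempotent
$P:=g^{-1}pg$. The right support $p'$ of $P$ satisfies $Pp'=P$ and
$p'(1-P)=0$, whence $\psi'=(1-p')\psi'p'$. We also have
\[
h_\psi(g\rho g^{-1})\le\|g\|\,\|g^{-1}\|\,h_{g^{-1}\psi g}(\rho).
\]
Thus Proposition \ref{perturbation} remains true when $\rho_0$ is only
semisimple. Such points are dense by Theorem \ref{semisimple dense}. \epf

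\section{Algebras of type I}
\label{discrete}

Let $\m_*$ again be separable. The type I part of $\m$ is a product of
algebras $L^\infty(X,L^\infty(\M))$, at most one for each value of $\dim\M$.
Here $X$ is a probability space, $\M$ is a separable Hilbert space, and
$L^\infty(\M)$ is the algebra of bounded operators on $\M$. The predual of
such a summand is $L^1(X,L^1(\M))$, where $L^1(\M)$ is the trace class (Sakai
[1971], \S1.22). The type I part is called {\bfi subhomogeneous\/} if the
dimensions that occur have a finite upper bound. This includes the case when
it is zero.

\begin{proposition}
\label{subhomogeneous}
If $\m=L^\infty(X,M_n(\C))$, then every point of $\m_*$ is split.
\end{proposition}

\pf Let $D_t:=[\rho(t),\cdot\,]$ act on $M_n(\C)$ with the Hilbert-Schmidt
inner product. The orthogonal projection onto its kernel is
$\Pi_t=\lim_k(1+kD_t^*D_t)^{-1}$, so it is measurable in $t$. Relative to the
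operator norm of $M_n(\C)$ it has norm at most $\sqrt n$. Applying $\Pi_t$
pointwise gives a bounded projection of $\m$ onto $\m_\rho$. \epf

For unbounded dimensions we need an obstruction to the existence of leaves.
Write $\bar x$ for the class of $x$ in $\m/\m_\rho$. Let
$\kappa(\rho)\in[0,\infty]$ be the infimum of the norms of all bounded
bilinear maps
\begin{equation}
\label{Gamma}
\Gamma:\m\times\m/\m_\rho\to\m/\m_\rho\quad\text{with}\quad
\Gamma(a,\bar x)=\overline{[a,x]}\quad\text{for }a\in\m_\rho,\ x\in\m.
\end{equation}
Such extensions of the isotropy representation are familiar from the theory
of connections on homogeneous spaces. Transporting $\Gamma$ by conjugation
gives
\begin{equation}
\label{kappa conjugation}
\kappa(g\rho g^{-1})\le(\|g\|\,\|g^{-1}\|)^3\,\kappa(\rho).
\end{equation}

The definition of an integral manifold does not require that $G$ act smoothly
on it. The following application of Birkhoff factorization makes up for this.

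\begin{lemma}
\label{lifting}
There is $c>0$ with the following property. Let $\sigma$ be a holomorphic
$\m_*$-valued function near the closed unit disc. Assume that for each
$\lambda$ on the unit circle $\sigma'(\lambda)=[\xi,\sigma(\lambda)]$ for some
$\xi\in\m$ with $\|\xi\|\le c$. Then
$\sigma(\lambda)=\gamma(\lambda)\sigma(0)\gamma(\lambda)^{-1}$ for a
holomorphic map $\gamma$ of the open disc into $G$ with $\gamma(0)=1$.
\end{lemma}

\pf Put $s(t):=\sigma(e^{it})$, so that $s'(t)=[\xi_t,s(t)]$ with
$\|\xi_t\|\le c$. For $\delta=2\pi/N$ put $s_k:=s(k\delta)$,
$a_k:=1+\delta\xi_{k\delta}$, $g_0:=1$, and $g_{k+1}:=a_kg_k$. The errors
$E_k:=s_kg_k-g_ks_0$ satisfy
\[
E_{k+1}=a_kE_k+(s_{k+1}a_k-a_ks_k)g_k,
\]
and $s_{k+1}a_k-a_ks_k=o(\delta)$ uniformly in $k$. Hence
$\max_{k\le N}\|E_k\|\to0$ as $N\to\infty$. Interpolate the $g_k$ linearly and
take a pointwise weak$^*$ cluster point. This gives a path
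$g:[0,2\pi]\to\m$, with Lipschitz constant at most $ce^{2\pi c}$, such that
\[
g(0)=1,\qquad s(t)g(t)=g(t)\sigma(1).
\]
For small $c$, the element $g(2\pi)$ is invertible, and it commutes with
$\sigma(1)$. The formula
\[
f(e^{it}):=g(t)\Big(1+\frac{t}{2\pi}\big(g(2\pi)^{-1}-1\big)\Big)
\]
then defines a closed Lipschitz loop with $\sigma f=f\sigma(1)$.

In the Banach algebra of $\m$-valued H\"older functions of exponent $1/2$ on
the circle, $f-1$ has norm $O(c)$. The projection $\Pi_-$ onto the negative
Fourier modes is bounded on this algebra. This is Privalov's theorem on
conjugate functions (Zygmund [1959], Chapter III, \S13), applied to the
scalar functions obtained by pairing with $\m_*$. For small $c$ the equation
\[
f_-=1-\Pi_-((f-1)f_-)
\]
therefore has a solution close to $1$, and $f_+:=ff_-$ satisfies
$\Pi_-f_+=0$. Thus $f_+$ extends holomorphically to the disc, and $f_-$
extends to its exterior with $f_-(\infty)=1$. By the maximum principle both
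extensions are close to $1$, hence invertible. On the circle,
\[
f_+^{-1}\sigma f_+=f_-^{-1}\sigma(1)f_-.
\]
By the theorems of Morera and Liouville, both sides are constant. Take
$\gamma:=f_+f_+(0)^{-1}$. \epf

\begin{proposition}
\label{obstruction}
If a coadjoint orbit contains the image of an integral manifold, then
$\kappa$ is finite on that orbit.
\end{proposition}

\pf Let $\iota:U\to\m_*$ be the integral manifold in a chart, with $U$ open
in a Banach space $E$. For $N\in\mathbb N$, let $U_N$ be the set of $u\in U$
for which
\[
\{D\iota(u)v\mid\|v\|\le1\}\subset\{[\xi,\iota(u)]\mid\|\xi\|\le N\}.
\]
These sets are closed in $U$, by weak$^*$ compactness of the balls of $\m$.
They cover $U$, because the induced map $E\to\m/\m_{\iota(u)}$ has closed
graph. By Baire's theorem some $U_N$ has an interior point, which we take to
be $0$. Put $\rho:=\iota(0)$. By \eqref{kappa conjugation} it suffices to
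show that $\kappa(\rho)<\infty$.

Define $A:\m\to E$ by $D\iota(0)Ax=[x,\rho]$; it is bounded by the closed
graph theorem. Put
\[
B(y,x):=[y,[x,\rho]]-D^2\iota(0)(Ay,Ax).
\]
For $a\in\m_\rho$ we have
\begin{equation}
\label{B}
B(y,a)=0,\qquad B(a,x)=[[a,x],\rho].
\end{equation}
Also $B(y,x)-B(x,y)=[[y,x],\rho]$. Modulo $S_\rho$, the map $B$ is therefore
symmetric and depends only on $\bar y$ and $\bar x$.

If $x$ is small, Lemma \ref{lifting} applies to
$\sigma(\lambda):=\iota(\lambda Ax)$. Write
$\gamma(\lambda)=\exp(\lambda x_1+\lambda^2x_2+\cdots)$ near $0$. Comparing
the first two derivatives of $\sigma$, we get
\[
\bar x_1=\bar x,\qquad D^2\iota(0)(Ax,Ax)=[x_1,[x_1,\rho]]+2[x_2,\rho].
\]
So $B(x,x)\in S_\rho$. By homogeneity and polarization, all values of $B$ lie
in $S_\rho$. Let $\Gamma(y,\bar x)$ be the element of $\m/\m_\rho$ that
corresponds to $B(y,x)$ under the bijection $\bar\xi\mapsto[\xi,\rho]$. By the
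closed graph theorem $\Gamma$ is separately continuous, hence bounded. It
satisfies \eqref{Gamma} by \eqref{B}. \epf

We now describe a configuration that makes $\kappa$ large. It sets a supremum
norm against a weighted Euclidean norm, as in the spaces of Rosenthal [1970].
Let $n\ge2$ and $w:=n^{-1/4}$. Given nonzero matrix units $e_{jl}\in\m$
indexed by $\{0,1,\dots,n,\infty\}$, put
\begin{equation}
\label{P}
v_j:=e_{0j}+e_{j\infty}+we_{0\infty},\qquad P_j:=e_{jj}+wv_j,\qquad
1\le j\le n.
\end{equation}
As a matrix, $P_j=(|j\rangle+w|0\rangle)(\langle j|+w\langle\infty|)$. Hence
$P_jP_l=\delta_{jl}P_j$.

\begin{lemma}
\label{estimate}
If $P_1,\dots,P_n$ lie in the center of $\m_\rho$, then
$\kappa(\rho)\ge n^{1/4}/10$.
\end{lemma}

\pf Choose a state $\theta$ with $\theta(e_{00})=1$ and put
$x_{jl}:=\theta(e_{0j}xe_{l0})$. The map $x\mapsto(x_{jl})$ is a contractive
$M_{n+2}(\C)$-bimodule map of $\m$ onto $M_{n+2}(\C)$. If $x\in\m_\rho$, its
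matrix commutes with the rank one idempotent $P_j$. So it has
$|j\rangle+w|0\rangle$ as a right eigenvector and
$\langle j|+w\langle\infty|$ as a left eigenvector, with the same eigenvalue
$\alpha_j$. In particular,
\[
x_{0j}+wx_{00}=w\alpha_j=x_{j\infty}+wx_{\infty\infty},
\]
and $x_{0j}-x_{j\infty}$ does not depend on $j$. For arbitrary $x\in\m$, let
$F(\bar x)\in\C^n$ be the component of $(x_{0j}-x_{j\infty})_{j=1}^n$
orthogonal to the constant vectors. We have just seen that $F$ is well
defined on $\m/\m_\rho$. Its norm is at most $2$.

Let $\Gamma$ satisfy \eqref{Gamma}. The trilinear form
\[
\Theta(y,x,\zeta):=\sum_{j=1}^n\zeta_j\,F(\Gamma(y,\bar x))_j
\]
on $\m\times\m\times\C^n$ has norm at most $2\|\Gamma\|$. Denote by
$\zeta^j$ the standard basis vectors of $\C^n$. We have
$[P_j,e_{jj}]=w(e_{0j}-e_{j\infty})$ and $\bar e_{jj}=-w\bar v_j$, so that
\[
2w\Big(1-\frac1n\Big)=\Theta(P_j,e_{jj},\zeta^j)
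=\Theta(e_{jj},e_{jj},\zeta^j)-w^2\Theta(v_j,v_j,\zeta^j).
\]
With independent random signs,
\[
\sum_j\Theta(e_{jj},e_{jj},\zeta^j)
=\mathbb E\,\Theta\Big(\sum_j\epsilon_je_{jj},\sum_j\epsilon_j'e_{jj},
\sum_j\epsilon_j\epsilon_j'\zeta^j\Big),
\]
which has modulus at most $2\|\Gamma\|\sqrt n$. Since $\|v_j\|\le2$, summation
over $j$ gives
\[
2w(n-1)\le(2\sqrt n+8nw^2)\|\Gamma\|=10\sqrt n\,\|\Gamma\|.
\]
The left hand side is at least $n^{3/4}$. \epf

\begin{theorem}
\label{negative}
If $\m_*$ is separable and the type {\rm I} part of $\m$ is not
subhomogeneous, then $\kappa=\infty$ on a dense $G_\delta$ subset of $\m_*$.
\end{theorem}

\pf By Baire's theorem it suffices to show, for each $n\ge2$, that the set
where $\kappa\ge n^{1/4}/20$ has dense interior. Let $\rho_0\in\m_*$ and
$\varepsilon>0$.

By hypothesis there are infinitely many mutually orthogonal systems of matrix
units of size $n+2$, each consisting of constant rank one functions in some
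summand $L^\infty(X,L^\infty(\M))$. By \eqref{small}, the unit $e$ of one of
these systems is such that $\rho_1:=(1-e)\rho_0(1-e)$ lies within
$\varepsilon$ of $\rho_0$. Fix this system and its summand, and define $P_j$
by \eqref{P}. For $\rho\in\m_*$ write $\rho(t)$, $t\in X$, for its component
in $L^1(X,L^1(\M))$.

Let $a$ be a point of the essential range of $\rho_1(\cdot)$; then
$a=(1-e)a(1-e)$. Choose distinct nonzero numbers $\lambda_1,\dots,\lambda_n$
outside the countable spectrum of $a$, so small that $s:=\sum\lambda_jP_j$ has
trace norm less than $\varepsilon$. Each $\lambda_j$ is an isolated eigenvalue
of $a+s$, with Riesz idempotent $P_j$.

Fix a small $\delta>0$. For every $\rho$ in some neighborhood of $\rho_1+s$,
the set
\[
Y:=\{t\in X\mid\|\rho(t)-a-s\|_1<\delta\}
\]
has positive measure. For $t\in Y$, let $Q_j(t)$ be the Riesz idempotent of
$\rho(t)$ for a fixed small circle around $\lambda_j$, and extend $Q_j$ by
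zero to an element of $\m$. Then $Q_jQ_l=\delta_{jl}Q_j$, and the $Q_j$ lie in
the center of $\m_\rho$. If $\delta$ is small enough, they are as close as we
wish to $P_j':=1_YP_j$, uniformly in $\rho$. The element
\[
g:=\sum_jP_j'Q_j+\Big(1-\sum_jP_j'\Big)\Big(1-\sum_jQ_j\Big)
\]
is then invertible with $(\|g\|\,\|g^{-1}\|)^3\le2$, and $gQ_jg^{-1}=P_j'$.
Lemma \ref{estimate}, for the matrix units $1_Ye_{jl}$, applies to
$g\rho g^{-1}$. By \eqref{kappa conjugation}, $\kappa(\rho)\ge n^{1/4}/20$.
\epf

\section{The generic coadjoint orbit}
\label{generic}

We can now state and prove the main result.

\begin{theorem}
\label{main}
Let $\m$ be a $W^*$-algebra.
\begin{enumerate}
\item[{\rm (i)}] The split points are dense in $\m_*$. In particular, the
coadjoint orbits that are symplectic leaves have dense union.
\item[{\rm (ii)}] Assume that $\m_*$ is separable and that the type {\rm I}
part of $\m$ is subhomogeneous. Then every $\rho$ in a dense $G_\delta$ subset
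of $\m_*$ is split, and $\mathcal O_\rho$ is a symplectic leaf. If the type
{\rm I} part is zero, this subset can be taken to be $\{\rho\mid\m_\rho=\z\}$.
\item[{\rm (iii)}] Assume that $\m_*$ is separable and that the type {\rm I}
part of $\m$ is not subhomogeneous. Then, for every $\rho$ in a dense
$G_\delta$ subset of $\m_*$, the orbit $\mathcal O_\rho$ contains no integral
manifold. In particular, it is not a symplectic leaf and $\rho$ is not split.
\end{enumerate}
\end{theorem}

\pf Part (i) follows from Theorem \ref{semisimple dense}, Proposition
\ref{diagonal}, and Theorem \ref{OR}. In part (ii), $\m$ is a finite direct
sum of algebras $L^\infty(X,M_n(\C))$ and of an algebra without type I
summand, and $\m_\rho$ decomposes accordingly. So the assertion follows from
Proposition \ref{subhomogeneous} and Theorems \ref{center} and \ref{OR}. Part
(iii) follows from Theorem \ref{negative}, Proposition \ref{obstruction}, and
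Theorem \ref{OR}. \epf

Applied to the bidual, part (i) shows that the symplectic leaves also have
dense union in the dual of every $C^*$-algebra. Part (ii) has the following
consequence for conserved quantities.

\begin{corollary}
\label{Casimir}
Let $\m$ have separable predual and no type {\rm I} summand. For generic
$\rho$, the leaf $\mathcal O_\rho$ is isomorphic to $G/(G\cap\z)$, and its
tangent space $S_\rho$ is dense in the annihilator of $\z$. Every Casimir
function on a convex open subset of $\m_*$ depends only on $\rho|_{\z}$.
\end{corollary}

\pf The first assertion follows from Theorem \ref{main} and \eqref{h}. A
Casimir function $f$ satisfies $Df(\rho)\in\m_\rho$. Hence $Df(\rho)\in\z$ on
a dense subset of its domain, and by continuity on all of it. So $f$ is
constant on every segment along which $\rho|_{\z}$ is constant. \epf

\begin{example}
\normalfont
Let $\m$ be an infinite dimensional factor with separable predual. If it is of
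type I, then $\m_*$ is the trace class, which carries the Casimir functions
$\operatorname{tr}\rho^k$. The similarity orbit of a generic trace class
operator is not a leaf. If $\m$ is of type II or III, the situation is the
opposite. Every Casimir function on $\m_*$ is a function of $\rho(1)$, and the
generic orbit is a leaf. This leaf is the Banach Lie group $G/\C^\times$,
endowed with a left invariant holomorphic weak symplectic form.
\quad$\blacklozenge$
\end{example}

\noindent\textbf{Remark}. Theorem \ref{center} requires some countability
assumption. If $\m$ is a factor that is not $\sigma$-finite, then every
$\m_\rho$ contains an infinite dimensional corner of $\m$. For algebras with
nonseparable predual we assert only part (i) of Theorem \ref{main}.
\quad$\blacklozenge$

\section*{References}

\begin{description}

\item Belti\c{t}\u{a}, D. and Ratiu, T.S. [2005] Symplectic leaves in real
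Banach Lie-Poisson spaces, {\it Geom. Funct. Anal.} {\bf 15}, 753--779.

\item Gordon, Y. and Lewis, D.R. [1974] Absolutely summing operators and local
unconditional structures, {\it Acta Math.} {\bf 133}, 27--48.

\item Haagerup, U. and Schultz, H. [2009] Invariant subspaces for operators in
a general II$_1$-factor, {\it Publ. Math. Inst. Hautes \'Etudes Sci.}
{\bf 109}, 19--111.

\item Haagerup, U. and St\o rmer, E. [1990] Equivalence of normal states on
von Neumann algebras and the flow of weights, {\it Adv. Math.} {\bf 83},
180--262.

\item Marrakchi, A. and Vaes, S. [2024] Ergodic states on type III$_1$ factors
and ergodic actions, {\it J. Reine Angew. Math.} {\bf 809}, 247--260.

\item Odzijewicz, A. and Ratiu, T.S. [2003] Banach Lie-Poisson spaces and
reduction, {\it Comm. Math. Phys.} {\bf 243}, 1--54.

\item Pelletier, F. [2012] Integrability of weak distributions on Banach
manifolds, {\it Indag. Math.} {\bf 23}, 214--242.

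\item Pusz, W. and Woronowicz, S.L. [1975] Functional calculus for
sesquilinear forms and the purification map, {\it Rep. Math. Phys.} {\bf 8},
159--170.

\item Rosenthal, H.P. [1970] On the subspaces of $L^p$ $(p>2)$ spanned by
sequences of independent random variables, {\it Israel J. Math.} {\bf 8},
273--303.

\item Sakai, S. [1971] {\it $C^*$-Algebras and $W^*$-Algebras}.
Springer-Verlag.

\item Sion, M. [1958] On general minimax theorems, {\it Pacific J. Math.}
{\bf 8}, 171--176.

\item Takesaki, M. [1972] Conditional expectations in von Neumann algebras,
{\it J. Funct. Anal.} {\bf 9}, 306--321.

\item Uhlenbeck, K. and Yau, S.-T. [1986] On the existence of
Hermitian-Yang-Mills connections in stable vector bundles, {\it Comm. Pure
Appl. Math.} {\bf 39}, S257--S293.

\item Zygmund, A. [1959] {\it Trigonometric Series}, Volume I, Second Edition.
Cambridge University Press.

\end{description}

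\end{document}
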